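# A short proof of the classification of W-graph ideals and biideals in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howlett and Nguyen determined all W-graph ideals and biideals in the finite Coxeter groups of rank two. We prove their classification directly from the definitions. We write down the relevant modules for the infinite dihedral group, show that they are the only candidates, and test the braid relation on a single vector. The proof also gives six biideals in type $A_1\times A_1$ that are missing from the original list. A final section gives short proofs of their general theorems on restriction, strong subideals and two-sided graphs.

## 1. Introduction

### Definitions

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$. Its Hecke algebra $H$ over $A=\mathbb Z[q,q^{-1}]$ has basis $(T_w)_{w\in W}$, and $(T_r-q)(T_r+q^{-1})=0$ for $r\in S$. The bar involution is given by $\bar q=q^{-1}$ and $\overline{T_r}=T_r^{-1}$. It fixes $T_r-q$ and $T_r+q^{-1}$, and $\overline{T_x}\in T_x+\sum_{y<x}AT_y$.

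For $J\subseteq S$ put $D_J=\{w: wr>w\text{ for all }r\in J\}$. We use Deodhar's lemma [D, Lemma 2.1]: if $w\in D_J$, $r\in S$ and $rw\notin D_J$, then $rw=wr'>w$ for some $r'\in J$.

An *ideal* is a nonempty subset of $W$ closed under taking suffixes of reduced words. Let $I\subseteq D_J$ be an ideal. The pair $(I,J)$ is a *W-graph ideal* [HN1] if there is an $H$-module with an $A$-basis $(b_w)_{w\in I}$ such that

$$
T_rb_w\ \begin{cases}
=b_{rw}&\text{if } w<rw\in I,\\
=b_{rw}+(q-q^{-1})b_w&\text{if } rw<w,\\
=-q^{-1}b_w&\text{if } rw\notin D_J,\\
\in qb_w+\sum_{y\in I,\ y<rw}q\mathbb Z[q]\,b_y&\text{if } rw\in D_J\setminus I,
\end{cases}\tag{1}
$$

and with a semilinear involution that fixes $b_1$ and satisfies $\overline{h\alpha}=\bar h\bar\alpha$.

*W-graph right ideals* are defined by the mirror-image conditions. A triple $(I,J,K)$ is a *W-graph biideal* [HN2] if $(I,J)$ is a W-graph ideal, $(I,K)$ is a W-graph right ideal, and the left and right actions commute when the two bases $(b_w)$ are identified.

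### The classification

Let $W=\langle s,t\mid s^2=t^2=(st)^m=1\rangle$, where $2\le m<\infty$. Write $s_i=\cdots sts$ and $t_i=\cdots tst$ for the alternating words of length $i$ ending in $s$ and in $t$. Put

$$
I_n=\{t_0,\dots,t_{n-2}\}\quad(n\ge2),\qquad
I_{n,p}=\{s_0,\dots,s_{n-1}\}\cup\{t_0,\dots,t_{p-1}\}\quad(n,p\ge1).
$$

**Theorem A.** *Up to interchanging $s$ and $t$, the W-graph ideals are exactly:*

1. $(D_J,J)$ *with* $J\subseteq S$;
2. $(I_n,\{s\})$ *with* $n\ge 2$ *and* $n\mid m$;
3. $(I_{n,p},\emptyset)$ *with* $n\mid m$ *and* $p\mid m$.

**Theorem B.** *Up to interchanging $s$ and $t$, the W-graph biideals are exactly:*

1. $(W,\emptyset,\emptyset)$;
2. $(I_{n,n},\emptyset,\emptyset)$ *with* $n\mid m$;
3. $(\{1\},J,K)$, *where $m$ is even or* $J,K\in\{\emptyset,S\}$;
4. $(\{1,s\},\emptyset,\emptyset)$ *with $m$ even*;
5. $(\{1,s\},J,K)$ *with* $m=2$ *and* $J,K\subseteq\{t\}$.

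### Previous work

Apart from item 5 of Theorem B, these theorems are due to Howlett and Nguyen [HN2, §9], and I know of no other proof. Their proof relies on:

- the construction of the W-graph basis and the recursion for the polynomials $q_{y,w}$ [HN1, §7];
- a converse to that construction [HN2, §7];
- the subideal theorem [N, Theorem 4.4] and its two-sided version [HN2, §6];
- seven further lemmas and propositions in rank two, involving roots of unity, block matrices and a four-case commutator computation.

The path modules used below appear in [HN2]. The three-term recurrence is the familiar Chebyshev recurrence for dihedral Kazhdan–Lusztig bases. The divisibility condition for a single path is also a case of Stembridge's classification of admissible dihedral cells [S]. That result does not address which ideals are W-graph ideals.

### What is new

The proof in §§2–4 uses none of the results just listed. It needs only Deodhar's lemma and the basic properties of $H$. There are three simplifications.

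- **Uniqueness replaces the algorithm.** In [HN1], uniqueness of the module is a consequence of the W-graph algorithm. We prove it first, in one paragraph. It then suffices to exhibit one module for the infinite dihedral group.
- **The braid relation is tested on one vector.** A single formula gives both the necessity and the sufficiency of each divisibility condition.
- **One identity handles unequal arms.** A bimodule structure for $I_{n,p}$ with $p<n$ forces the relation (8) below, which leaves only $I=\{1,s\}$.

There is also a small correction. Item 5 of Theorem B, with its image under $s\leftrightarrow t$, contains six triples with $(J,K)\ne(\emptyset,\emptyset)$. They are absent from the list in the arXiv version of [HN2], which allows $m=2$. The last step of the proof there uses $T_tc_s=qc_s$, which fails when $m=2$ and $J=\{t\}$. For $m\ge3$ the two lists agree.

## 2. Uniqueness of the module

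In this section $(W,S)$ is arbitrary. The *boundary* of an ideal $I\subseteq D_J$ is

$$\partial I=\{rw: r\in S,\ w\in I\}\cap(D_J\setminus I).$$

A *realization* of $(I,J)$ is an $H$-module $M$ with a vector $b$ such that:

- **(R1)** the vectors $b_w=T_wb$ $(w\in I)$ form an $A$-basis, and $T_rb=-q^{-1}b$ for $r\in J$;
- **(R2)** $T_xb\in\sum_{y\in I,\ y<x}q\mathbb Z[q]\,b_y$ for every $x\in\partial I$;
- **(R3)** $M$ has a semilinear involution with $\overline{hb}=\bar hb$ for all $h\in H$.

This restates the definition of a W-graph ideal. Indeed, (1) implies (R1) with $b=b_1$. Conversely, (R1) gives the first two lines of (1) by multiplication in $H$, and the third by Deodhar's lemma. The fourth line is (R2), since the term $qb_w$ can be absorbed into the sum.

Write $L=\sum_{w\in I}\mathbb Z[q]\,b_w$. Part (a) of the next lemma is the standard argument of Kazhdan and Lusztig [KL].

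**Lemma 1.** (a) *In a realization, the only bar-fixed vector in $qL$ is $0$.*

(b) *A pair $(I,J)$ has at most one realization, up to isomorphism.*

*Proof.* Let $F_k$ be the $A$-span of the $b_w$ with $\ell(w)\le k$, so that $F_{-1}=0$. By (1), $T_rF_k\subseteq F_{k+1}$. Hence $T_yb\in F_{\ell(y)}$ for all $y\in W$, and $\overline{b_w}\in b_w+F_{\ell(w)-1}$.

(a) In a nonzero bar-fixed vector, the coefficient of a longest $b_w$ that occurs is therefore bar-fixed. No nonzero element of $q\mathbb Z[q]$ is bar-fixed.

(b) Identify two realizations as $A$-modules through their bases $(b_w)$. Suppose that the two actions of each $T_r$ agree on $F_{k-1}$. We show that they agree on $F_k$.

The vectors $T_yb$ with $\ell(y)\le k$ are the same in both realizations, so the two involutions agree on $F_k$. By (1), we need only compare the two values $\alpha,\alpha'$ of $T_xb$, for $x\in\partial I$ of length $k+1$. Both lie in $F_k\cap qL$. Since $\overline{T_x}-T_x$ is a combination of the $T_y$ with $\ell(y)\le k$, we have $\bar\alpha-\alpha=\overline{\alpha'}-\alpha'$. Thus $\alpha-\alpha'$ is bar-fixed, and it vanishes by (a). ∎

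## 3. Proof of Theorem A

The pair $(D_J,J)$ has empty boundary. It is realized by the module induced from the character $T_r\mapsto-q^{-1}$ of the parabolic subalgebra $H_J$, with $b=1\otimes1$ and $\overline{h\otimes 1}=\bar h\otimes1$.

Up to symmetry, the remaining pairs are:

- $(I_n,\{s\})$ with $2\le n\le m$, whose boundary is $\{t_{n-1}\}$;
- $(I_{n,p},\emptyset)$ with $1\le n,p\le m$, whose boundary is $\{s_n,t_p\}$.

### 3.1. Reduction to one equation

Let $\widetilde W$ be the infinite dihedral group on $s,t$. Its Hecke algebra $\widetilde H$ is defined by the two quadratic relations alone. Put $P_i=T_{s_i}$ and $Q_i=T_{t_i}$ in $\widetilde H$, and let $\Delta=P_m-Q_m$. Then $H=\widetilde H/(\Delta)$.

**Lemma 2.** *Let $(I,J)$ be one of the remaining pairs, and let $(M,b)$ realize it for $\widetilde W$. Then $(I,J)$ is a W-graph ideal for $W$ if and only if $\Delta b=0$. In that case $(M,b)$ is its realization.*

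*Proof.* Conditions (R1)–(R3) read the same for $W$ and $\widetilde W$: the boundary words are the same, and in both groups $y<x$ means $\ell(y)<\ell(x)$. So a realization for $W$ is precisely a realization for $\widetilde W$ that is annihilated by $\Delta$. By Lemma 1(b), one exists if and only if $\Delta M=0$.

Let $r$ be the leftmost letter of $s_{m+1}$. Then $Q_mT_s=T_rP_m$ and $T_r^{-1}Q_m=P_mT_s^{-1}$. Hence

$$
\Delta T_s+T_r^{-1}\Delta=P_m(T_s-T_s^{-1})-(T_r-T_r^{-1})P_m=0,
$$

because both brackets equal $q-q^{-1}$. So the kernel of $\Delta$ on $M$ is stable under $T_s$, and by symmetry under $T_t$. As $b$ generates $M$, the equation $\Delta b=0$ implies $\Delta M=0$. ∎

### 3.2. Strings

Give the odd integers the colour $s$ and the even integers the colour $t$. An *$s$-string* in an $\widetilde H$-module is a sequence $(v_i)_{i\in\mathbb Z}$ with $v_0=0$ and

$$
T_rv_i=\begin{cases}-q^{-1}v_i&\text{if $i$ has colour $r$},\\ qv_i+v_{i-1}+v_{i+1}&\text{otherwise.}\end{cases}\tag{2}
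$$

A *$t$-string* is defined by interchanging the colours.

**Lemma 3.** *Every vector $v_1$ with $T_sv_1=-q^{-1}v_1$ extends to a unique $s$-string. This string satisfies*

$$Q_iv_1=v_{i+1}+qv_i\qquad(i\ge0),\tag{3}$$

*and if $v_n=0$, then $v_{n+i}=-v_{n-i}$ for all $i$.*

*Proof.* The second line of (2) is the recurrence $v_{i-1}+v_{i+1}=(T_r-q)v_i$. It determines the sequence from $v_0$ and $v_1$. The first line then follows by induction in both directions, since $(T_r+q^{-1})(T_r-q)=0$.

If $r$ is the colour of $i$, then $Q_{i+1}=T_rQ_i$ and $T_r(v_{i+1}+qv_i)=v_{i+2}+qv_{i+1}$. This proves (3) by induction.

If $v_n=0$, the sequences $(v_{n+i})_i$ and $(-v_{n-i})_i$ agree at $i=0,1$. They obey the same recurrence, because $n+i$ and $n-i$ have the same colour. ∎

For $n\ge1$, let $V_n$ be the free $A$-module on $v_1,\dots,v_{n-1}$, with the action (2) and the convention $v_0=v_n=0$. Define $U_p$, with basis $u_1,\dots,u_{p-1}$, in the same way with the colours interchanged. Finally put

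$$
M_{n,p}=Ab\oplus V_n\oplus U_p,\qquad T_sb=qb+v_1,\qquad T_tb=qb+u_1 .
$$

These are $\widetilde H$-modules, since $T_r-q$ maps every basis vector into the kernel of $T_r+q^{-1}$. The matrices of the bar-fixed generators $T_r-q$ have the bar-fixed entries $0$, $1$ and $-q-q^{-1}$. So the semilinear involution fixing the given basis satisfies (R3).

By Lemma 3, the $s$-string through $v_1\in V_n$ repeats the block

$$
0,\ v_1,\ \dots,\ v_{n-1},\ 0,\ -v_{n-1},\ \dots,\ -v_1\tag{4}
$$

with period $2n$. In particular, **$v_i=0$ if and only if $n\mid i$.** The same holds for the $t$-string $(u_i)$, with $p$ in place of $n$.

### 3.3. The pairs $(I_n,\{s\})$

Take $M=V_n$ and $b=v_1$. By (3), the vectors $Q_0b,\dots,Q_{n-2}b$ form a $\mathbb Z[q]$-basis of $\sum_i\mathbb Z[q]v_i$, and $Q_{n-1}b=qv_{n-1}$. This gives (R1) and (R2), so $(V_n,v_1)$ realizes $(I_n,\{s\})$ for $\widetilde W$.

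Since $P_mb=Q_{m-1}T_sb=-q^{-1}Q_{m-1}b$, equation (3) gives

$$\Delta b=-(q+q^{-1})v_m-(v_{m-1}+v_{m+1}).\tag{5}$$

If $n\mid m$, this vanishes by (4). Otherwise $v_m\ne0$, and (5) is nonzero because every $v_i$ has integer coordinates. Lemma 2 now gives item 2.

### 3.4. The pairs $(I_{n,p},\emptyset)$

Take $M=M_{n,p}$. For $i\ge1$ we have $P_ib=Q_{i-1}(v_1+qb)$. So (3) and symmetry give

$$
P_ib=v_i+q(v_{i-1}+Q_{i-1}b),\qquad Q_ib=u_i+q(u_{i-1}+P_{i-1}b).\tag{6}
$$

Let $\Lambda_i$ be the $\mathbb Z[q]$-span of $b$ and the basis vectors $v_j,u_j$ with $j\le i$. By (4), it contains the string terms $v_j,u_j$ for all $0\le j\le i$. Induction on $i$ in (6) now gives

$$
P_ib\in v_i+q\Lambda_{i-1},\qquad Q_ib\in u_i+q\Lambda_{i-1},\qquad (P_i-Q_i)b=v_i-u_i.\tag{7}
$$

By unitriangularity, the vectors $T_wb$ with $w\in I_{n,p}$ and $\ell(w)\le i$ form a $\mathbb Z[q]$-basis of $\Lambda_i$. This gives (R1). Since $v_n=u_p=0$, we have $P_nb\in q\Lambda_{n-1}$ and $Q_pb\in q\Lambda_{p-1}$, which is (R2). So $(M_{n,p},b)$ realizes $(I_{n,p},\emptyset)$ for $\widetilde W$.

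By (7), $\Delta b=v_m-u_m$. This vanishes if and only if $n\mid m$ and $p\mid m$. Lemma 2 gives item 3, and Theorem A is proved. ∎

## 4. Proof of Theorem B

The anti-automorphism $\flat:T_w\mapsto T_{w^{-1}}$ commutes with the bar involution. It converts left realizations of $(I,J)$ into right realizations of $(I^{-1},J)$.

### The listed triples are biideals

For item 1, take the bimodule $H$. In item 3, the conditions on $J$ and $K$ are exactly those of Theorem A, and the actions commute because they are by scalars.

In items 4 and 5, the left and right realizations exist by Theorem A. On each side $T_t$ acts as a scalar: it is $q$ on $M_{2,1}$, and it is $-q^{-1}$ on the realization of $(D_{\{t\}},\{t\})$ when $m=2$. The generator $T_s$ acts by the same operator on both sides. So the actions commute.

In item 2 we may assume $n\ge2$. As in [HN2], we pass to the Hecke algebra $H'$ of the dihedral group of order $2n$. It is a quotient of $H$, as one sees by cutting each side of the braid relation of length $m$ into blocks of length $n$.

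An element $\sum a_wT_w\in H'$ is killed on the left by $T_r+q^{-1}$ if and only if $a_w=-qa_{rw}$ whenever $w<rw$. So the elements killed by both $T_s+q^{-1}$ and $T_t+q^{-1}$ are the multiples of

$$z=\sum_w(-q)^{n-\ell(w)}T_w .$$

Hence $Az$ is a bar-stable left ideal. It is two-sided because $z^\flat=z$. In $H'/Az$, the $T_w$ with $\ell(w)<n$ form a basis, and the relation $z=0$ gives (R2) on both sides. So the bimodule $H'/Az$, with $b=1$, realizes $(I_{n,n},\emptyset)$ on both sides.

### There are no others

Let $(I,J,K)$ be a biideal. The cases $I=W$ and $I=\{1\}$ give items 1 and 3, so we exclude them. Then $I$ contains a generator. Recall that $T_wb=b_w=bT_w$ for $w\in I$.

*Suppose that $J$ or $K$ is nonempty.* By symmetry we may assume $t\in J$. Then $t\notin I$, so $s\in I$, $J=\{t\}$ and $K\subseteq\{t\}$. Moreover

$$T_tb_s=(T_tb)T_s=-q^{-1}b_s .$$

Only the third line of (1) allows this. Hence $ts\notin D_J$, which means $m=2$. Then $I=D_J=\{1,s\}$, and we are in item 5.

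*Suppose that $J=K=\emptyset$.* By Theorem A, $I=I_{n,p}$ with $n\mid m$ and $p\mid m$. If $n=p$ we are in item 2, so assume $p<n$.

Right multiplication by $T_s-q$ is an endomorphism of the left module $M_{n,p}$. It sends $b$ to $v_1$, and hence sends $u_1=(T_t-q)b$ to $(T_t-q)v_1=v_2$. It therefore sends $(u_i)$ to the unique $t$-string whose term of index $1$ is $v_2$. That string is $(v_{i-1}+v_{i+1})_i$, since shifting the index by one interchanges the colours in (2), and $v_{-1}+v_1=0$. As $u_p=0$, we obtain

$$v_{p-1}+v_{p+1}=0.\tag{8}$$

Here $0\le p-1<p+1\le n$, and $v_1,\dots,v_{n-1}$ are linearly independent. So $p-1=0$ and $p+1=n$. Thus $I=\{1,s\}$ and $m$ is even, which is item 4. ∎

## 5. The general structure theorems

The classification is now complete. Conditions (R1)–(R3) and Lemma 1 also shorten the structural results of [HN2, §§5, 6, 8]. The constructions in this section are those of Howlett and Nguyen, and only the verifications differ. Here $(W,S)$ is again arbitrary.

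By [HN1, Lemma 7.2], a realization has a *W-graph basis* $(c_w)_{w\in I}$ of bar-fixed vectors with

$$b_w\in c_w+\sum_{y\in I,\ y<w}q\mathbb Z[q]\,c_y.\tag{9}$$

By Lemma 1(a), $c_w$ is the only bar-fixed vector in $b_w+qL$.

Let $I\subseteq I^0$ be W-graph ideals for the same $J$, with realizations $(M,b)$ and $(M^0,b^0)$. Then $I$ is *strong* in $I^0$ if the vectors $c^0_w$ with $w\in I^0\setminus I$ span a submodule of $M^0$.

**Theorem C** (Howlett–Nguyen).

(a) *Let $(I,J)$ be a W-graph ideal, $K\subseteq S$ and $d\in I\cap D_K^{-1}$. Put $I_d=W_K\cap Id^{-1}$ and $J_d=K\cap dJd^{-1}$. Then $(I_d,J_d)$ is a $W_K$-graph ideal.*

(b) *If moreover $I$ is strong in $I^0$, then $I_d$ is strong in $I^0_d$.*

(c) *If $J\subseteq K$ and $I$ is strong in the $W_K$-graph ideal $(I^0,J)$, then $D_KI$ is strong in $D_KI^0$.*

(d) *The left and right W-graph bases of a biideal coincide.*

The edge weights in [HN1] are read off from (9). So (d) says that the left and right graphs combine into one $(W\times W^{\mathrm o})$-graph.

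*Proof of (a).* We first note that

$$T_xb\in\sum_{y\in I,\ y\le x}Ab_y\qquad(x\in W).\tag{10}$$

This follows from (1) by induction on $\ell(x)$, since $y\le rx<x$ implies $y\le x$ and $ry\le x$.

Let $\pi(x)$ be the shortest element of $W_Kx$. We use the following standard facts [BB, Ch. 2], [GP, §2.1]. The map $\pi$ preserves the Bruhat order. For $w,w'\in W_K$ we have

$$\ell(wd)=\ell(w)+\ell(d),\qquad w'd<wd\iff w'<w,\qquad wd\in D_J\iff w\in D_{J_d}.$$

In particular, $I_d$ is an ideal contained in $D_{J_d}$, and $(\partial I_d)d\subseteq\partial I$.

Let $N$ be the span of the $T_xb$ with $\pi(x)\le d$, and $N'$ the span of those with $\pi(x)<d$. Both are stable under $H_K$ and the bar involution. By (10), each has a basis consisting of those of its spanning vectors with $x\in I$.

We check that $(N/N',b_d)$ realizes $(I_d,J_d)$. The vectors $T_wb_d$ with $w\in I_d$ form a basis. For $r\in J_d$ we have $rd=dr'$ with $r'\in J$, so $T_rb_d=-q^{-1}b_d$. This gives (R1). Condition (R2) for $x\in\partial I_d$ is condition (R2) for $xd$, read modulo $N'$. Finally $\overline{b_d}\equiv b_d \pmod{N'}$, which gives (R3). ∎

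For (b) and (c) we use a variant of the criterion in [HN2, §5].

**Lemma 4.** *$I$ is strong in $I^0$ if and only if there is a homomorphism $f:M^0\to M$ with $f(b^0)=b$ and $f(b^0_x)\in qL$ for all $x\in I^0\setminus I$.*

*Proof.* Let $R$ be the span of the $c_x^0$ with $x\in I^0\setminus I$.

Suppose that $f$ exists. It commutes with the involutions and maps $L^0$ into $L$. By Lemma 1(a), $f(c^0_w)=c_w$ for $w\in I$, and $f(c^0_w)=0$ otherwise. So $R=\ker f$ is a submodule.

Conversely, suppose that $R$ is a submodule. It is bar-stable. By (9), the $b^0_y$ with $y\in I$ form a basis of $M^0/R$, and in this quotient

$$b^0_x\in\sum_{y\in I,\ y<x}q\mathbb Z[q]\,b^0_y\qquad(x\in I^0\setminus I).$$

Together with (R2) for $I^0$, this gives (R2) for $I$, because $\partial I\subseteq(I^0\setminus I)\cup\partial I^0$. So $M^0/R\cong M$ by Lemma 1(b), and the quotient map is the required $f$. ∎

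*Proof of (b).* The map $f$ of Lemma 4 sends $T_xb^0$ to $T_xb$. It therefore induces a map between the subquotients constructed in (a). For $w\in I^0_d\setminus I_d$ we have $f(b^0_{wd})\in qL\cap N$, so the induced map satisfies Lemma 4. ∎

*Proof of (c).* The module $H\otimes_{H_K}M$, with generator $1\otimes b$, realizes $(D_KI,J)$ [HN1, Theorem 9.2]. Indeed, it has the basis $(T_d\otimes b_w)$ and the involution $h\otimes\alpha\mapsto\bar h\otimes\bar\alpha$. Deodhar's lemma shows that $D_KI$ is an ideal with boundary contained in $D_K\,\partial I$, and (R2) follows because $y<x$ in $W_K$ implies $dy<dx$. The same holds for $I^0$.

For $d\in D_K$ and $x\in I^0\setminus I$, the map $1\otimes f$ sends $T_d\otimes b^0_x$ into $T_d\otimes qL$. So Lemma 4 applies. ∎

*Proof of (d).* The set $I$ is closed under prefixes and suffixes, so it contains every letter $r$ of a reduced word for any $w\in I$. For such $r$ we have $T_rb=bT_r$. Since the actions commute, $\{h\in H:hb=bh\}$ is a subalgebra, and it therefore contains $\overline{T_w}$. So the left and right involutions agree on each $b_w$. By Lemma 1(a), the two W-graph bases coincide. ∎
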